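\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Two-term spectral asymptotics for first order elliptic systems
with arbitrary multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an elliptic self-adjoint first order system on a closed manifold,
with no restriction on the multiplicities of the eigenvalues of its principal
symbol. We give a closed formula for the second Weyl coefficient. We then prove
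two-term asymptotics for the counting function under a nonperiodicity condition
which is strictly weaker than those of Ivrii and of Kamotski and Ruzhansky. It
disregards trajectories that change branch at a smooth crossing, stay in a null
set for a positive time, or meet a set of codimension greater than one. For a
real-analytic principal symbol the problem is solved completely: such a symbol
defines a non-branching flow, and two-term asymptotics hold for all lower order
terms if and only if the periodic points of this flow have measure zero. We also
obtain a pointwise theorem for the spectral function.
\end{abstract}

\section{Main results}
\label{Main results}

Our purpose is to free the two-term asymptotics of Chervova, Downes and
Vassiliev \cite{CDV} from the assumption that the principal symbol has simple
eigenvalues, and to find out which closed trajectories can obstruct such
asymptotics. The theorems of Ivrii \cite{Ivrii98,Ivrii16} and of Kamotski and
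Ruzhansky \cite{KR} allow multiple eigenvalues, but they require all closed
trajectories to be rare, including those that pass from one eigenvalue to
another. We show that much less is needed. Earlier work, and the origins of our
tools, are discussed in Section~\ref{Bibliographic review}.

Let $M$ be a connected closed manifold of dimension $n\ge2$, and let $A$ be a
classical, formally self-adjoint, first order pseudodifferential operator on
$m$-columns of half-densities. Its principal and subprincipal symbols $A_1$ and
$A_\mathrm{sub}$ are Hermitian matrix-functions on $T'M:=T^*M\setminus\{\xi=0\}$.
The only standing assumption is ellipticity, $\det A_1\ne0$. We write
$h^{(1)}\le\dots\le h^{(m)}$ for the eigenvalues of $A_1$ and $v^{(j)}$ for
orthonormal eigenvectors. The latter are chosen at each point separately and are
not assumed to be continuous. The eigenvalues and orthonormal eigenfunctions of
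$A$ are $\lambda_k$ and $v_k$.

\medskip
\textbf{Objects 1 and 2.} These are the spectral function and the counting function,
\[
e(\lambda,x,x):=\sum_{0<\lambda_k<\lambda}\|v_k(x)\|^2,
\qquad
N(\lambda):=\int_Me(\lambda,x,x)\,dx .
\]

\textbf{Objectives.} We want to compute the coefficients in
\begin{align}
\label{e two}
e(\lambda,x,x)&=a(x)\lambda^n+b(x)\lambda^{n-1}+o(\lambda^{n-1}),\\
\label{N two}
N(\lambda)&=a\lambda^n+b\lambda^{n-1}+o(\lambda^{n-1}),
\end{align}
where $a=\int a(x)\,dx$, $b=\int b(x)\,dx$ and $\lambda\to+\infty$, and to decide
when these formulae hold.

\medskip
\textbf{Result 1} (Theorem~\ref{coefficient}). Put $\phi(s):=s^{1-n}$ for $s>0$
and $\phi(s):=0$ for $s<0$, denote divided differences by square brackets, and set
\[
\omega_{jk}:=\operatorname{Im}\Bigl([v^{(j)}]^*(A_1)_{x^\alpha}v^{(k)}\,
[v^{(k)}]^*(A_1)_{\xi_\alpha}v^{(j)}\Bigr),
\]
with summation over $\alpha$. For every $A$ the coefficients are
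\begin{equation}
\label{a}
a(x)=(2\pi)^{-n}\sum_j\operatorname{vol}\{\xi:\ 0<h^{(j)}(x,\xi)<1\},
\end{equation}
\begin{multline}
\label{b}
b(x)=\frac{(2\pi)^{-n}}{n-1}\int_{|\xi|=1}
\Bigl(\sum_j\phi'(h^{(j)})\,[v^{(j)}]^*A_\mathrm{sub}v^{(j)}\\
-\sum_{j,k}\phi[h^{(j)},h^{(j)},h^{(k)}]\,\omega_{jk}\Bigr)\,dS(\xi).
\end{multline}
No derivatives of eigenvalues or eigenvectors occur here. Nor are there small
denominators: $\phi[s,s,t]=\sum_{l=1}^{n-1}l\,s^{-l-1}t^{l-n}$ for $s,t>0$.

\medskip
The remaining results involve dynamics on the compact set
\[
\Sigma:=\{q\in T'M:\ E(q)\ne0\},\qquad E(q):=\ker(A_1(q)-I).
\]
We equip $\Sigma$ with the measure $\mu=\mu_y\,dy$, where
\[
\int g\,d\mu_y:=\frac n{(2\pi)^n}\sum_j\int_{0<h^{(j)}(y,\xi)<1}
g\bigl(y,\xi/h^{(j)}(y,\xi)\bigr)\,d\xi .
\]
A subset of $\Sigma$ is null precisely when its radial image in
$S^*M:=T'M/\R_+$ is null. Let $H:=(\partial_\xi A_1,-\partial_xA_1)$ be the
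matrix-valued Hamiltonian field.

\begin{definition}
A \emph{trajectory} is a Lipschitz curve $\gamma:[0,T]\to\Sigma$, $T>0$, such
that for almost every $t$ we have $\dot\gamma(t)=\tr\bigl(\varrho H(\gamma(t))\bigr)$
for some matrix $\varrho\ge0$ of trace one with range in $E(\gamma(t))$. It is
\emph{closed} if $\gamma(T)=\gamma(0)$.
\end{definition}

\begin{definition}
Let $\cZ$ be the set of smooth compactly supported matrix-functions $B$ on $T'M$
which commute with $A_1$ and act on $E(q)$ as a real scalar for $\mu$-almost every
$q$. Put $\beta_B(q):=\operatorname{Re}\tr(B|_{E(q)})/\dim E(q)$. A trajectory
$\gamma$ is \emph{unbroken} if, for each $B\in\cZ$, the function
$\beta_B\circ\gamma$ agrees almost everywhere with a continuous function.
\end{definition}

\begin{definition}
A family of trajectories is \emph{exceptional} if there is a $\mu$-integrable
Borel function $g:\Sigma\to[0,\infty]$ such that every $\gamma$ in the family has
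\begin{equation}
\label{cost}
g(\gamma(0))+\int_0^Tg(\gamma(t))\,dt=\infty .
\end{equation}
\end{definition}

Finite unions of exceptional families are exceptional. The trajectories which
start in a given null set, or spend a positive time in it, form an exceptional
family: take $g=\infty$ on that set.

\medskip
\textbf{Result 2} (Theorem~\ref{general}). For an arbitrary $A$, formula
(\ref{N two}) holds if the closed unbroken trajectories form an exceptional family.

\medskip
For a wide class of symbols this is a condition on an ordinary flow.

\begin{definition}
A point of $T'M$ is \emph{regular} if it has a conic neighbourhood on which
\begin{equation}
\label{branches}
A_1=\sum_lh_l\Pi_l ,
\end{equation}
where the $h_l$ are smooth and homogeneous of degree $1$, the $\Pi_l$ are smooth
nonzero orthogonal projections, homogeneous of degree $0$ and summing to $I$, and
$h_l\ne h_{l'}$ almost everywhere when $l\ne l'$. Let $Z$ be the set of points
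that are not regular, and let $\cC$ be the set of regular points at which two of
the $h_l$ coincide. We call $A_1$ \emph{tame} if the image of $Z$ in $S^*M$ has
zero $(2n-2)$-dimensional Hausdorff measure.
\end{definition}

Locally, (\ref{branches}) is unique up to order. Indeed, the $\Pi_l$ are the
eigenprojections on a dense set, so for two decompositions the continuous
functions $\tr(\Pi_l\Pi'_{l'})$ take integer values. The pairs $(q,\Pi_l(q))$
with $h_l(q)=1$ therefore form a smooth manifold $\tilde\Sigma$. The Hamiltonian
fields $X_{h_l}$ define on it a flow $\Phi^t$, which may be incomplete. The
projection $\tilde\Sigma\to\Sigma$ is one-to-one over
$\Sigma\setminus(Z\cup\cC)$, and $\cC$ is null. At a crossing $\Phi^t$ stays on
its smooth branch.

\medskip
\textbf{Result 3} (Theorem~\ref{tame}). If $A_1$ is tame and the periodic points
of $\Phi^t$ have measure zero, then (\ref{N two}) holds.

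\medskip
\textbf{Result 4} (Theorem~\ref{pointwise}). Formula (\ref{e two}) holds at $y$
if $\mu_y$-almost every point lies outside $Z\cup\cC$ and has a
$\Phi$-trajectory which exists for all $t>0$, spends zero time in $\cC$, and
does not return to $T^*_yM$.

\medskip
\textbf{Result 5} (Theorem~\ref{analytic}). Every real-analytic $A_1$ is tame.
For such a symbol, (\ref{N two}) holds for all self-adjoint operators with
principal symbol $A_1$ \emph{if and only if} the periodic points of $\Phi^t$
have measure zero.

\medskip
When the eigenvalues are simple, Results 1, 3 and 4 reduce to the formula for
$b(x)$ and the two-term theorems of \cite{CDV}. Section~\ref{An example} exhibits
a symbol covered by Result 3 for which almost every point lies on a closed broken
trajectory, so that the theorems of \cite{Ivrii16,KR} do not apply. Necessity is
claimed only in the analytic case.

The idea behind Result 2 is to regard the trace of the squared resolvent as the
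inner product of the resolvent with its adjoint. In phase space the first factor
is carried by pairs of points joined by a trajectory in one direction, and the
second by pairs joined in the opposite direction. If almost no pair is joined in
both directions, the two factors are asymptotically orthogonal.

\section{Formula for the second coefficient}
\label{Formula}

Put $\hbar:=1/\lambda$, $P:=\hbar A$ and $R=R(z):=(P-z)^{-1}$. We identify
half-densities with functions by means of a fixed smooth positive density. Inner
products are linear in the first argument. Let $\Psi$ be the class of
semiclassical matrix pseudodifferential operators of order zero in $\hbar$ whose
microsupport is a compact subset of $T'M$, and let $\Op$ be a quantisation.

We use the standard semiclassical calculus \cite{DS,Zworski}. In particular, for
$f\in C_0^\infty(\R\setminus\{0\})$ the operator $f(P)$ belongs to $\Psi$, and
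its symbol is obtained by inserting the symbol of $R(z)$ in the
Helffer--Sj\"ostrand formula. (Near the zero section $P$ is not a semiclassical
operator. This is harmless. If $Q$ is a cut-off to a small neighbourhood of that
section, then $QPQ$ has small norm. Its resolvent inverts $P-z$ microlocally
there and is holomorphic near $\supp f$, so it contributes nothing.)

\begin{theorem}
\label{coefficient}
Let $I\subset(0,\infty)$ be a compact interval. There is a $K\ge1$ such that for
all smooth $f$ supported in $I$, uniformly in $x\in M$ and $\hbar\in(0,1]$,
\begin{multline}
\label{weak}
\hbar^n\sum_kf(\hbar\lambda_k)\|v_k(x)\|^2\\
=\int f(s)\bigl(na(x)s^{n-1}+\hbar(n-1)b(x)s^{n-2}\bigr)ds
+O(\hbar^2\|f\|_{C^K}),
\end{multline}
with $a(x)$ and $b(x)$ given by (\ref{a}) and (\ref{b}).
\end{theorem}

\emph{Proof\ }
In a chart the Weyl symbol of $P$ is $A_1+\hbar A_\mathrm{sub}+O(\hbar^2)$. That
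of $R$ is $r_0+\hbar r_1+O(\hbar^2)$, where $r_0=(A_1-z)^{-1}$ and
\[
r_1=-r_0A_\mathrm{sub}r_0+\tfrac i2\,r_0\bigl((A_1)_{x^\alpha}r_0(A_1)_{\xi_\alpha}
-(A_1)_{\xi_\alpha}r_0(A_1)_{x^\alpha}\bigr)r_0 .
\]
Taking the trace in the basis $v^{(j)}$ gives
\[
\tr r_1=-\sum_j\frac{[v^{(j)}]^*A_\mathrm{sub}v^{(j)}}{(h^{(j)}-z)^2}
-\sum_{j,k}\frac{\omega_{jk}}{(h^{(j)}-z)^2(h^{(k)}-z)} .
\]
The coefficients are divided differences of $s\mapsto(s-z)^{-1}$. Hence the
symbol of $f(P)$ is $f(A_1)+\hbar f_1+O(\hbar^2)$, where $\tr f_1$ is the
integrand of (\ref{b}) with $f$ in place of $\phi$.

The left-hand side of (\ref{weak}) is $(2\pi)^{-n}$ times the integral over $\xi$
of the trace of this symbol. The leading term gives (\ref{a}). For the next term
use polar coordinates, the fact that $\omega_{jk}$ is homogeneous of degree $1$,
and the identity
\[
\int_0^\infty f(rs)\,r^{n-2}dr=\phi(s)\int_0^\infty f(r)\,r^{n-2}dr,\qquad s\ne0,
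\]
together with its divided differences in $s$. This gives (\ref{b}). So
(\ref{weak}) holds for each $f$ with remainder $O(\hbar^2)$, and the
Banach--Steinhaus theorem supplies $K$.~$\square$

\medskip
By (\ref{weak}), no other coefficients are possible in (\ref{e two}) and
(\ref{N two}). The integrand of (\ref{b}) is a contour integral of
$\phi(z)\tr r_1$, so it is smooth and independent of the choice of the $v^{(j)}$.

Suppose for a moment that the eigenvalues are simple, and put
$d_{jk}:=h^{(j)}-h^{(k)}$. Since $\omega_{kj}=-\omega_{jk}$, the double sum in
(\ref{b}) equals
$\sum_{j\ne k}\omega_{jk}\bigl(\phi'(h^{(j)})d_{jk}^{-1}-2\phi(h^{(j)})d_{jk}^{-2}\bigr)$.
In the bracket notation of \cite{CDV}, first order perturbation theory gives
\[
\tfrac i2\{[v^{(j)}]^*,A_1-h^{(j)},v^{(j)}\}=\sum_{k\ne j}\frac{\omega_{jk}}{d_{jk}},
\qquad
i\{[v^{(j)}]^*,v^{(j)}\}=-2\sum_{k\ne j}\frac{\omega_{jk}}{d_{jk}^2}.
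\]
Thus (\ref{b}) becomes the formula of \cite{CDV}.

\section{The resolvent near the real axis}
\label{Resolvent}

Fix a real function $\theta\in C_0^\infty((1/2,2))$ equal to $1$ near $1$. For
$y\in M$ let $\cV$ be the class of families $\hbar^{n/2}Q\delta_y\mathbf e$,
where $Q\in\Psi$ and $\mathbf e\in\mathbb C^m$. Such families are bounded in
$L^2$. In this section everything depending on $y$ ranges over bounded sets, and
all $O$-estimates are uniform in $y$. With $\mathbf e_i$ the standard basis and
$c\in C_0^\infty(T'M)$ scalar, put
\[
\psi_i:=\hbar^{n/2}\theta(P)\delta_y\mathbf e_i,\qquad
\psi_i^c:=\hbar^{n/2}\theta(P)\Op(c)\delta_y\mathbf e_i .
\]

\begin{lemma}
\label{resolvent}
Let $\psi\in\cV$, $G(z):=\langle R(z)\psi,\psi\rangle$ and $\hbar\le\tau\le1$. Then
\begin{gather}
\label{LAP}
\|R(1+i\tau)\psi\|^2=O(\tau^{-1}),\\
\label{derivatives}
G^{(k)}(1+i\tau)=O\bigl(\tau^{-1/2}+(\hbar\tau^{-2})^k\bigr),\qquad k=1,2,\dots
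\end{gather}
Moreover, with $C$ independent of $c$ and $y$,
\begin{equation}
\label{micro}
\limsup_{\hbar\to0}\ \hbar\sum_i\|R(1+i\hbar)\psi_i^c\|^2\le C\int|c|^2d\mu_y .
\end{equation}
\end{lemma}

\emph{Proof\ }
Let $L$ be the scalar operator $(x-y)^\alpha D_{x^\alpha}$, with coefficients cut
off inside a chart. By Euler's identity the principal symbol of $i[A,L]-A$
vanishes on $T'_yM$. Taylor's formula gives
\[
i[P,L]=P+\sum_{\nu\ge1}\varphi_\nu\,\hbar C_\nu+\hbar C_0 .
\]
The sum is finite, the $\varphi_\nu$ are smooth functions vanishing at $y$, and
$C_\nu$ and $C_0$ are classical operators of orders $1$ and $0$. Since
$[L,R]=R[P,L]R$ and $RPR=R+zR^2$,
\begin{equation}
\label{dilation}
z\,\partial_zR=i[L,R]-R-\sum_\nu R\varphi_\nu\,\hbar C_\nu R-\hbar RC_0R .
\end{equation}
If $\varphi(y)=0$ then $\varphi Q\delta_y=[\varphi,Q]\delta_y$. Consequently
\[
\varphi\cV\subset\hbar\cV,\quad L\cV\subset\cV,\quad L^*\cV\subset\cV,\quad
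[\varphi,\Psi]\subset\hbar\Psi,\quad[L,\Psi]\subset\Psi .
\]

Let $\cW_r$ consist of finite sums of \emph{words}
$\langle RB_1RB_2\cdots B_{r-1}R\psi,\psi'\rangle$, with $B_j\in\Psi$ and
$\psi,\psi'\in\cV$. We ignore errors $O(\hbar^\infty)$; for
$\operatorname{Im}z\ge\hbar$ they remain such after differentiation in $z$.

Each resolvent in a word has compactly microlocalised neighbours. So we may
multiply it on both sides by $\theta_1(P)$, where
$\theta_1\in C_0^\infty(\R\setminus\{0\})$ equals $1$ on a sufficiently large
compact set, and $\theta_1(P)$ commutes with $R$. When (\ref{dilation}) is
substituted in a word, we may therefore replace $\hbar C_\nu$ and $C_0$ by
operators $B_\nu,B_0\in\Psi$. The commutators $[\theta_1(P),\varphi_\nu]$ are
absorbed in $\hbar B_0$. The same applies to $\hbar^{-1}[P,\varphi_\nu]$ in the
identity $R\varphi_\nu=\varphi_\nu R-R[P,\varphi_\nu]R$.

Now differentiate a word. By the Leibniz rule, the terms containing $[L,R]$ add
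up to words of the same length in which $L$ acts on $\psi$, on $\psi'$, or on
some $B_j$ by commutation. In the terms containing $\varphi_\nu$, move
$\varphi_\nu$ to the left until it reaches $\psi'$. Each resulting term gains a
factor $\hbar$ and at most one further resolvent. Hence
\begin{equation}
\label{words}
z\,\partial_z\cW_r\subset\cW_r+\hbar\cW_{r+1}+\hbar\cW_{r+2}.
\end{equation}

For $G$ itself this calculation reads
\begin{multline*}
zG'=i\langle R\psi,L^*\psi\rangle-i\langle L\psi,R^*\psi\rangle-G
-\hbar\langle B_0R\psi,R^*\psi\rangle\\
-\sum_\nu\langle B_\nu R\psi,R^*\varphi_\nu\psi\rangle
+\sum_\nu\langle[P,\varphi_\nu]RB_\nu R\psi,R^*\psi\rangle .
\end{multline*}
Put $z=1+i\tau$ and
$g(\tau):=\operatorname{Im}G=\tau\|R\psi\|^2=\tau\|R^*\psi\|^2$. Using
$\|R\|\le\tau^{-1}$ and $\|\varphi_\nu\psi\|=O(\hbar)$ we get
\[
|g'|\le C\hbar\tau^{-2}g+C_\psi\tau^{-1/2}(1+g^{1/2}),\qquad\hbar\le\tau\le1,
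\]
where $C$ depends on $\psi$ only through $\theta_1$. The functions
$\hbar\tau^{-2}$ and $\tau^{-1/2}$ have bounded integrals over $[\hbar,1]$, and
$g(1)$ is bounded. Gronwall's inequality shows that $g$ is bounded, which is
(\ref{LAP}). Applied once more, it gives
\[
g(\hbar)\le e^C\bigl(g(\tau_0)+C'_\psi\tau_0^{1/2}\bigr),\qquad\hbar\le\tau_0\le1 .
\]
For $\psi=\psi^c_i$ we can choose $\theta_1$ independently of $c$. As
$\hbar\to0$, the sum over $i$ of the numbers $g(\tau_0)$ tends to
\[
(2\pi)^{-n}\int|c|^2\sum_j\frac{\tau_0\,\theta(h^{(j)})^2}{(h^{(j)}-1)^2+\tau_0^2}\,d\xi .
\]
As $\tau_0\to0$ this tends to $\pi\int|c|^2d\mu_y$, which proves (\ref{micro}).

By (\ref{LAP}), elements of $\cW_1$ are $O(\tau^{-1/2})$ and elements of $\cW_r$,
$r\ge2$, are $O(\tau^{1-r})$. By (\ref{words}), $G^{(k)}$ is a combination, with
bounded coefficients, of elements of $\hbar^j\cW_r$ with $0\le j\le k$ and
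$r\le2j+1$. This gives (\ref{derivatives}).~$\square$

\medskip
Taking $\psi=\psi_i$ and $\tau=\hbar$ in (\ref{LAP}), we obtain
\begin{equation}
\label{window}
\sum_{|\lambda_k-\lambda|\le1}\|v_k(y)\|^2=O(\lambda^{n-1}).
\end{equation}

\section{Reduction to equidistribution}
\label{Reduction}

Define measures on $\R$ by
\[
\nu_{\lambda,y}:=\lambda^{1-n}\sum_k\theta(\lambda_k/\lambda)^2\|v_k(y)\|^2
\delta_{\lambda_k-\lambda},\qquad\nu_\lambda:=\int_M\nu_{\lambda,y}\,dy .
\]
By (\ref{window}) they give uniformly bounded mass to unit intervals. We call a
family of measures \emph{equidistributed} if each of its vague limit points as
$\lambda\to+\infty$ is a multiple of Lebesgue measure.

The following criterion will be used three times. Let $\nu$ be a real measure
whose variation on unit intervals is bounded. If its Fourier transform vanishes
on an open half-line with endpoint $0$, then by reality it is supported at $0$.
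So $\nu$ has a polynomial density, which must be constant. This applies in
particular if, for some $k\ge2$,
\begin{equation}
\label{criterion}
\int(s-t-i)^{-k}d\nu(s)=0\quad\text{for all }t\in\R .
\end{equation}

\begin{lemma}
\label{Tauberian}
If $\nu_{\lambda,y}$ is equidistributed, then (\ref{e two}) holds at $y$. If
$\nu_\lambda$ is equidistributed, then (\ref{N two}) holds.
\end{lemma}

\emph{Proof\ }
We prove the first statement. For the second, integrate all measures over $y$. Let
\begin{gather*}
\sigma:=\hbar^n\sum_k\theta(\hbar\lambda_k)^2\|v_k(y)\|^2\delta_{\hbar\lambda_k},\\
\sigma_0:=\theta(s)^2\bigl(na(y)s^{n-1}+\hbar(n-1)b(y)s^{n-2}\bigr)ds .
\end{gather*}
Then $\int(s-z)^{-1}d\sigma(s)=\sum_i\langle R(z)\psi_i,\psi_i\rangle$. Take $K$
from Theorem~\ref{coefficient} for $I=[1/2,2]$, put $\delta:=1/(2K)$ and
$k:=4K$, and set
\[
\kappa_\tau(t):=\frac2\pi\frac{(-\tau)^k}{k!}\,
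\partial_\tau^k\operatorname{Re}\frac1{t-i\tau}.
\]
This function is odd in $t$, homogeneous of degree $-1$ in $(t,\tau)$, and
$O(\tau^k(|t|+\tau)^{-k-1})$. Integration by parts gives
$\int_0^\infty\kappa_\tau(t)\,d\tau=\operatorname{sgn}t$. We use this to estimate
$\int\operatorname{sgn}(s-1)\,d(\sigma-\sigma_0)$. Fix a large number $T$ and
split the range of $\tau$ into three parts.

\emph{The range $\tau\ge\hbar^\delta$.} The $C^K$ norm of
$\theta(s)^2\kappa_\tau(s-1)$ is $O(\tau^{-K-1})$ for $\tau\le1$ and
$O(\tau^{-2})$ for $\tau\ge1$. By (\ref{weak}) the contribution is
$O(\hbar^{2-K\delta})=O(\hbar^{3/2})$.

\emph{The range $T\hbar\le\tau\le\hbar^\delta$.} By (\ref{derivatives}),
$\int\kappa_\tau(s-1)\,d\sigma=O(\tau^{k-1/2}+\hbar^k\tau^{-k})$. Since
$\sigma_0$ is smooth, $\int\kappa_\tau(s-1)\,d\sigma_0=O(\tau^k)$. The
contribution is $O(\hbar^2+\hbar T^{1-k})$, with a constant independent of $T$.

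\emph{The range $\tau\le T\hbar$.} Here the $\tau$-integral equals
$F((s-1)/\hbar)$, where $F:=\int_0^T\kappa_\tau\,d\tau$. The function $F$ is odd,
bounded, continuous away from $0$, and $O(|t|^{-k-1})$ at infinity. So $\sigma_0$
contributes $O_T(\hbar^2)$, and $\sigma$ contributes
$\hbar\int F\,d\nu_{\lambda,y}$. The latter is $o(\hbar)$ by equidistribution.

Letting $\hbar\to0$ and then $T\to\infty$, we get
$\int\operatorname{sgn}(s-1)\,d(\sigma-\sigma_0)=o(\hbar)$. Also
$(\sigma-\sigma_0)(\R)=O(\hbar^2)$ and
$\sigma(\{1\})=\hbar\nu_{\lambda,y}(\{0\})=o(\hbar)$. Therefore
$(\sigma-\sigma_0)((-\infty,1))=o(\hbar)$.

It remains to count the eigenvalues in $(0,\lambda)$ with the weight
$1-\theta(\lambda_k/\lambda)^2$. Decompose this weight dyadically and apply
(\ref{weak}) to each piece. This supplies the rest of
$a(y)\lambda^n+b(y)\lambda^{n-1}$, with error
$O(\lambda^{n-2}\ln\lambda)$.~$\square$

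\section{Propagation along unbroken trajectories}
\label{Propagation}

Fix $t\in\R$, put $z:=1+\hbar(t+i)$, and consider the operators
\[
\Theta:=\hbar^{n/2}\theta(P),\qquad u:=\hbar^{1/2}R(z)\Theta .
\]
In this section norms and inner products are Hilbert--Schmidt. By (\ref{LAP}),
$u$ is bounded, and
\begin{equation}
\label{pairing}
\langle u,u^*\rangle=\tr u^2=\int(s-t-i)^{-2}d\nu_\lambda(s).
\end{equation}

We view $u$ as a matrix-function on $M\times M$. It is microlocalised in a
compact subset of $T'M\times T'M$. Points of this space are written $(q,p)$, with
$q=(x,\xi)$ and $p=(y,\eta)$. The sign of $\eta$ is chosen so that, for scalar
$c$, the symbol $B(q)c(p)$ acts to leading order by $u\mapsto\Op(B)u\Op(c)$.

Every sequence $\hbar\to0$ has a subsequence along which $u$ has a semiclassical
measure \cite[Chapter 5]{Zworski}. This means that
\[
\langle\Op(B)u,u\rangle\to\int\tr(B\varrho)\,d\fm
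\]
for all smooth compactly supported $m\times m$ symbols $B(q,p)$, acting by left
multiplication. Here $\fm$ is a finite nonnegative measure, and
$\varrho(q,p)\ge0$ has trace one. We fix such a subsequence. The scalar measure
of $u^*$ is then the image of $\fm$ under $(q,p)\mapsto(p,q)$.

Choose a countable set $\cZ_0\subset\cZ$ which is dense in the uniform norm. Let
$\Sigma_0$ be the set of $q\in\Sigma$ at which every $B\in\cZ$ acts on $E(q)$ as
a real scalar. It suffices to test $B\in\cZ_0$, so $\Sigma_0$ is a Borel set of
full measure. If $q_j\to q$, then unit vectors in $E(q_j)$ can accumulate only in
$E(q)$. Hence
\begin{equation}
\label{continuity}
\text{each }\beta_B:\Sigma\to\R\text{ is continuous at every point of }\Sigma_0 .
\end{equation}

\begin{lemma}
\label{propagation}
Let $g:\Sigma\to[0,\infty]$ be a $\mu$-integrable Borel function. Then $\fm$ is
concentrated on a $\sigma$-compact set $\mathcal S\subset\Sigma_0\times\Sigma_0$
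with the following property: for each $(q,p)\in\mathcal S$ there is an unbroken
trajectory from $p$ to $q$ on which the left-hand side of (\ref{cost}) is finite.
\end{lemma}

\subsection{Part 1 of the proof: the transport identity}

We have $(P-1)u=u(P-1)=O(\hbar^{1/2})$. So $\fm$ is supported in
$\Sigma\times\Sigma$, and the range of $\varrho$ lies in $E(q)$ almost
everywhere. Integrating (\ref{micro}) over $y$ gives
$\limsup\|u\Op(c)\|^2\le C\int|c|^2d\mu$, and the same holds for $u^*$. Therefore
\begin{equation}
\label{marginals}
\text{both marginals of }\fm\text{ are at most }C\mu .
\end{equation}

Let $\mathcal A$ be the real algebra of smooth compactly supported symbols
$B(q,p)$ which vanish on the diagonal $q=p$, commute with $A_1(q)$, and act on
$E(q)$ as a real scalar $\beta_B(q,p)$ for $\fm$-almost every $(q,p)$. Let $P$
act in the first variable. For $B\in\mathcal A$ the operator
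$i\hbar^{-1}[P,\Op(B)]$ is of order zero in $\hbar$. Denote its principal symbol
by $\mathcal LB$ and put $\dot B:=\operatorname{Re}\tr(\varrho\,\mathcal LB)$.
This is a bounded function.

The composition formula gives
$\mathcal L(BB')=(\mathcal LB)B'+B\,\mathcal LB'+i[A_1,C]$ for some symbol $C$.
Almost everywhere we have $A_1\varrho=\varrho A_1=\varrho$ and
$B\varrho=\varrho B=\beta_B\varrho$. Hence
\begin{equation}
\label{Leibniz}
(BB')^{\textstyle\cdot}=\beta_{B'}\dot B+\beta_B\dot B'\qquad\fm\text{-almost everywhere}.
\end{equation}
For a scalar symbol $f$ we have $\dot f=d_qf(V)$, where
$V(q,p):=\tr(\varrho H(q))$.

Put $Q=\Op(B)$. From $(P-z)u=\hbar^{1/2}\Theta$ we get
\[
\langle i\hbar^{-1}[P,Q]u,u\rangle=2\langle Qu,u\rangle
+i\hbar^{-1/2}\bigl(\langle u,Q^*\Theta\rangle-\langle Q\Theta,u\rangle\bigr).
\]
Now $Q\Theta$ is $\hbar^{n/2}$ times the kernel of an operator in $\Psi$ with
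principal symbol $B(q,q)\theta(A_1(q))=0$. So $\|Q\Theta\|=O(\hbar)$, and
likewise $\|Q^*\Theta\|=O(\hbar)$. In the limit,
\begin{equation}
\label{transport}
\int\dot B\,d\fm=2\int\beta_B\,d\fm,\qquad B\in\mathcal A .
\end{equation}

\subsection{Part 2 of the proof: the diagonal has no mass}

Near a point of the diagonal put $Y:=(x-y)^\alpha\xi_\alpha$. By Euler's identity
$d_qY(V)=1+O(|x-y|)$. Take a cut-off $\chi\ge0$ supported where this quantity is
at least $1/2$, and apply (\ref{transport}) to $f=\chi\,r\arctan(Y/r)$. We have
$f=O(r)$ and
\[
\dot f=\frac{\chi\,d_qY(V)}{1+Y^2/r^2}+O(r).
\]
Letting $r\to0$ gives $\int_{\{Y=0\}}\chi\,d_qY(V)\,d\fm=0$. Thus $\fm$ is
concentrated on $X:=\{(q,p)\in\Sigma\times\Sigma:\ q\ne p\}$.

\subsection{Part 3 of the proof: decomposition into curves}

We use the superposition principle in $\R^\infty$ \cite[Theorem 7.1]{AT}, in the
following form. Let $\mathbf c:\R^\infty\to\R^\infty$ be a Borel map, each
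component of which is bounded. Let $\pi_s$, $s\in[-S,0]$, be a weakly continuous
family of probability measures such that
\begin{equation}
\label{continuity equation}
\frac d{ds}\int F\,d\pi_s=\int\mathbf c\cdot\nabla F\,d\pi_s
\end{equation}
for all bounded $C^1$ functions $F$ of finitely many coordinates with bounded
gradient. Then there is a probability measure on $C([-S,0];\R^\infty)$ with
marginals $\pi_s$ which is concentrated on curves $w$ that have absolutely
continuous coordinates and satisfy $\dot w=\mathbf c(w)$ almost everywhere.

We may assume $\fm\ne0$ and normalise it to have mass one. Choose countably many
real scalar functions $f_j$, smooth and compactly supported in the complement of
the diagonal of $T'M\times T'M$. We require that they separate the points of this
complement, and that near each such point one of them equals $1$ while some
others form a coordinate system. Let $(B_i)$ enumerate the symbols $f_j$ and
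$f_j(q,p)B(q)$, $B\in\cZ_0$. By (\ref{marginals}) these belong to $\mathcal A$.

The functions $f_j$ and $f_j\beta_B$ are the coordinates of an injective Borel
map $J:X\to\R^\infty\setminus\{0\}$. Its scalar part $(f_j)$ extends to a
homeomorphism of the one-point compactification $X\cup\{*\}$ onto a compact set,
with $*\mapsto0$. Define $\mathbf c_i\circ J:=\dot B_i$, put $\mathbf c:=0$ off
$J(X)$, and set
\[
\pi_s:=e^{2s}J_*\fm+(1-e^{2s})\delta_0 .
\]
Let $F$ be a polynomial with $F(0)=0$. Substituting the $B_i$ in $F$, with
factors in any order, gives an element of $\mathcal A$. So (\ref{Leibniz}) and
(\ref{transport}) yield
$\int\mathbf c\cdot\nabla F\,dJ_*\fm=2\int F\,dJ_*\fm$, which is
(\ref{continuity equation}). That equation is trivial for constants. Since each
coordinate of $J$ is bounded, $C^1$ approximation extends it to all the required $F$.

Apply the superposition principle. Almost every curve $w$ lies in
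$J(X)\cup\{0\}$ for almost every $s$. Its scalar part therefore defines a
continuous curve in $X\cup\{*\}$, which we write as $(q(s),p(s))$ when it is not
at $*$. By Fubini's theorem and (\ref{marginals}), almost every curve has the
following further properties.
\begin{itemize}
\item At almost every time at which it is not at $*$, the matrix $\varrho$ is
nonnegative, has trace one and has range in $E(q(s))$; moreover $\dot q=V$ and
$\dot p=0$.
\item The integral of $g(q(s))$ over the times at which it is not at $*$ is finite.
\item Its endpoint $(q(0),p(0))$ lies in $\Sigma_0\times\Sigma_0$, and
$g(p(0))<\infty$.
\end{itemize}

Outside a set of curves of measure $e^{-2S}$ we also have $w(-S)=0$. For such a
curve let $s_0<0$ be the last time at $*$. On $(s_0,0]$ the point $p(s)=p$ is
constant and $q(s)$ has bounded speed. As $s\downarrow s_0$ the pair $(q(s),p)$
approaches the diagonal, so $q(s)\to p$. We have obtained a trajectory from $p$
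to $q(0)$ on which the left-hand side of (\ref{cost}) is finite.

This trajectory is unbroken. Indeed, let $B\in\cZ_0$. Where $f_j=1$, the function
$\beta_B(q(s))$ agrees almost everywhere with a coordinate of $w$, which is
continuous. At $s_0$ continuity follows from (\ref{continuity}). Uniform
approximation extends the conclusion to all $B\in\cZ$.

By inner regularity there is a compact set of these curves of measure at least
$1-2e^{-2S}$. Their endpoints form a compact set whose $\fm$-measure is at least
as large. The union of these sets over $S=1,2,\dots$ is the required
$\mathcal S$.~$\square$

\section{Two-term asymptotics for the counting function}
\label{Counting}

\subsection{Arbitrary symbols}

\begin{theorem}
\label{general}
If the closed unbroken trajectories form an exceptional family, then
(\ref{N two}) holds.
\end{theorem}

\emph{Proof\ }
Let $g$ satisfy (\ref{cost}) on all closed unbroken trajectories. Fix $t$ and a
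subsequence as in Section~\ref{Propagation}, and take $\mathcal S$ from
Lemma~\ref{propagation}.

Suppose that both $(q,p)$ and $(p,q)$ belong to $\mathcal S$. Joining the two
trajectories gives a closed trajectory on which (\ref{cost}) fails. It is
unbroken, by (\ref{continuity}) at the junction. This is a contradiction. So
$\mathcal S$ is disjoint from its reflection, and the scalar measures $\fm$ of
$u$ and $\fm'$ of $u^*$ are mutually singular.

Given $\varepsilon>0$, choose a real scalar $f\in C_0^\infty(T'M\times T'M)$ with
$\int f^2d\fm<\varepsilon^2$ and $\int(1-f)^2d\fm'<\varepsilon^2$. Then
\[
\langle u,u^*\rangle=\langle\Op(f)u,u^*\rangle+\langle u,(1-\Op(f))^*u^*\rangle
\]
has upper limit at most $C\varepsilon$ in modulus. Thus (\ref{pairing}) tends to
zero for every $t$. Every limit point of $\nu_\lambda$ satisfies
(\ref{criterion}) with $k=2$, and Lemma~\ref{Tauberian} applies.~$\square$

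\subsection{Tame symbols}

\begin{theorem}
\label{tame}
If $A_1$ is tame and the periodic points of $\Phi^t$ have measure zero, then
(\ref{N two}) holds.
\end{theorem}

\emph{Proof\ }
We first show that the trajectories meeting $Z$ form an exceptional family. For
each $k\ge1$ cover the image of $Z$ in $S^*M$ by balls of radii $r_{ki}<2^{-k}$
with $\sum_ir_{ki}^{2n-2}<2^{-k}$. Let $g$ be the sum, over $k$ and $i$, of
$r_{ki}^{-1}$ times the indicator function of the doubled ball, pulled back to
$\Sigma$. Since $\dim S^*M=2n-1$, the function $g$ is integrable. Trajectories
have uniformly bounded speed. One that meets $Z$ therefore spends, for every
large $k$, a time at least $r_{ki}/C$ in one of the doubled balls. So
$\int g(\gamma(t))\,dt=\infty$.

The trajectories which start in $\cC$, spend a positive time in $\cC$, or start
at the projection of a periodic point of $\Phi^t$ also form an exceptional
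family. By Theorem~\ref{general} it suffices to show that every closed unbroken
trajectory belongs to one of these two families. Suppose that $\gamma$ does not.

Consider a short time interval on which $\gamma$ lies in the domain of
(\ref{branches}). Take a scalar cut-off $\chi$ supported in this domain and equal
to $1$ near the arc. Then $\chi\Pi_l\in\cZ$, and $\beta_{\chi\Pi_l}\circ\gamma$
equals $0$ or $1$ almost everywhere on the interval. Since $\gamma$ is unbroken,
this function is constant almost everywhere. So there is a single $l$ for which
$E(\gamma(t))$ is the range of $\Pi_l$ at almost all times in the interval. From
$\Pi_l\,dA_1\,\Pi_l=dh_l\,\Pi_l$ we get $\dot\gamma=X_{h_l}$.

Thus $\gamma$ lifts locally to a $\Phi$-trajectory. The local lifts agree at
times when $\gamma\notin\cC$, hence everywhere. The point $\gamma(0)=\gamma(T)$
has only one lift, and this lift is periodic. This is a contradiction.~$\square$

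\section{The propagator at a regular crossing}
\label{Crossing}

Results 4 and 5 need information on the propagator itself. We identify small open
subsets of $\tilde\Sigma$ with their radial images in $S^*M$, extend $\Phi^t$
homogeneously, and write $h,\Pi$ for the branch being followed. Fix $T>0$, and
let $\ell(p)$ be the time that $\Phi^sp$, $0\le s\le T$, spends over $\cC$. The
function $\ell$ is upper semicontinuous.

\begin{lemma}
\label{adiabatic}
Every point of $\tilde\Sigma$ whose trajectory exists on $[0,T]$ has a
neighbourhood $U$ with the following property. Let $W$ be a classical operator of
order zero, microsupported in $U$, whose principal symbol $w$ satisfies
$\Pi w=w$. Then there are Fourier integral operators $F_t$, $0\le t\le T$, of
order zero, associated with $\Phi^t|_U$, and a constant $C$ such that
\[
\limsup_j\|(e^{-itA}W-F_t)u_j\|^2\le C\int_U\ell\,d\mathfrak n
\]
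for every weakly null sequence $u_j$ in $L^2$ with scalar microlocal defect
measure $\mathfrak n$ on $S^*M$. In particular, $e^{-itA}W-F_t$ is compact if
$\ell=0$ on $U$.
\end{lemma}

\emph{Proof\ }
Divide $[0,T]$ into finitely many intervals, on each of which the trajectories
from $U$ remain in one domain of (\ref{branches}). On the first interval choose a
scalar self-adjoint elliptic first order operator $\Lambda$ whose principal
symbol is $h$ near these trajectories. We shall find $F_t=W_te^{-it\Lambda}$,
where $W_t$ satisfies on $\Phi^tU$ the conditions imposed on $W$. Since
$e^{-it\Lambda}$ transports defect measures along the flow, the argument can then
be repeated on the following intervals.

Let $W_s$ be operators of order zero with principal symbols $w_s=\Pi w_s$. Then
\[
(D_s+A)W_se^{-is\Lambda}=E_se^{-is\Lambda},\qquad
E_s:=D_sW_s+[\Lambda,W_s]+(A-\Lambda)W_s .
\]
As $(A_1-h)w_s=0$, the operator $E_s$ has order zero. Denote its principal symbol
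by $(E_s)_0$. The identities $\Pi(A_1-h)=0$ and $\Pi\,d(A_1-h)\,\Pi=0$ and the
composition formula give
\[
\Pi(E_s)_0=-i\,\Pi(\partial_s+X_h)w_s+\mathcal Nw_s ,
\]
where $\mathcal N=\Pi\mathcal N$ is a smooth matrix-function. Solve
\[
(\partial_s+X_h)w_s=(X_h\Pi)w_s-i\mathcal Nw_s,\qquad w_0=w .
\]
This equation preserves the condition $\Pi w_s=w_s$, and it gives
$\Pi(E_s)_0=0$. We take $W_0=W$ and $W_s$ microsupported in $\Phi^sU$.

Let $\chi$, $0\le\chi\le1$, be a smooth function, homogeneous of degree zero,
which equals $1$ near the part of $\cC$ met by the trajectories from the
microsupport of $W$. Off $\cC$ the matrix $A_1-h$ is invertible on $\ker\Pi$. So
$(1-\chi)(E_s)_0=(A_1-h)w'_s$ with $w'_s$ smooth and homogeneous of degree $-1$.
Subtract from $W_s$ an operator with principal symbol $w'_s$. This is a compact
change, and it replaces $(E_s)_0$ by $\chi(E_s)_0$. Duhamel's formula, the
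Cauchy--Schwarz inequality and Egorov's theorem for $\Lambda$ now give
\[
\limsup_j\|(e^{-itA}W-W_te^{-it\Lambda})u_j\|^2
\le C\int_U\int_0^t\chi^2\circ\Phi^s\,ds\,d\mathfrak n .
\]
Neither $C$ nor the left-hand side depends on $\chi$. It remains to shrink the
support of $\chi$ to $\cC$ and use dominated convergence.~$\square$

\section{Two-term asymptotics for the spectral function}
\label{Spectral function}

\begin{theorem}
\label{pointwise}
Let $y\in M$. Suppose that $\mu_y$-almost every point lies outside $Z\cup\cC$ and
has a $\Phi$-trajectory which exists for all $t>0$, spends zero time in $\cC$,
and does not return to $T^*_yM$. Then (\ref{e two}) holds at $y$.
\end{theorem}

\emph{Proof\ }
Let $f(s)=\int\hat f(t)e^{-its}dt$ with $\hat f\in C_0^\infty((0,T))$. By
Section~\ref{Reduction} it suffices to prove that
\[
\int f\,d\nu_{\lambda,y}=\hbar^{-1}\sum_i\langle f(A-\lambda)\psi_i,\psi_i\rangle\to0 .
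\]
We drop the index $i$. The spectral theorem gives
\begin{equation}
\label{bilinear}
\hbar^{-1}|\langle f(A-\lambda)\psi,\psi'\rangle|\le
\hbar\sup_s|(1+s^2)f(s)|\;\|R(1+i\hbar)\psi\|\,\|R(1+i\hbar)\psi'\| .
\end{equation}

Given $\varepsilon>0$, choose a compact set $K\subset\Sigma\cap T^*_yM$ of points
with the stated properties whose complement has $\mu_y$-measure less than
$\varepsilon^2$. Fix a real Schwartz function $\rho$ with $\rho(0)=1$ and Fourier
transform supported in $(-1,1)$. Choose $\delta>0$ so small that:
\begin{itemize}
\item $\Phi^sK$ is defined and avoids $\cC$ for $|s|\le\delta$;
\item $\supp\hat f\subset(2\delta,T)$;
\item $|(1+s^2)f(s)(1-\rho(\delta s)^2)|<\varepsilon$ for all $s$.
\end{itemize}
Let $c$, $0\le c\le1$, equal $1$ near $K$ and be supported in a small
neighbourhood of $K$. Modulo $O(\hbar^\infty)$ we have
$\psi-\psi^c=\psi^{\chi-c}$, where $\chi$ is a cut-off equal to $1$ on a large
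compact set. By (\ref{micro}) and (\ref{bilinear}), the quantity under study
differs by at most $C\varepsilon+o(1)$ from
\[
\int\hat f(t)e^{it\lambda}\langle e^{-itA}u,u\rangle\,dt,\qquad
u:=\hbar^{-1/2}\rho(\delta(A-\lambda))\psi^c .
\]
By (\ref{micro}), $\limsup\|u\|$ has a bound independent of $c$.

The definition of $u$ involves the propagator only for times $|s|\le\delta$, and
only in a region of constant multiplicities. So, by the usual propagation
theorem, the semiclassical wave front set of $u$ lies in
\[
K_c:=\{\Phi^sp:\ |s|\le\delta,\ p\in\Sigma\cap T_y^*M\cap\supp c\}.
\]
Also $(P-1)u=O(\hbar)$, so $u$ is polarised in the range of $\Pi$.

A finite microlocal partition of unity, which can be fixed independently of $c$,
now gives $u=\sum_\nu u_\nu+o(1)$ with $W_\nu u_\nu=u_\nu+o(1)$. Here each
$W_\nu$ is as in Lemma~\ref{adiabatic}, and $u_\nu$ is microlocalised in the part
of $K_c$ lying in the corresponding neighbourhood. The lemma shows that, up to an
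error whose norm has upper limit at most $C(\sup_{K_c}\ell)^{1/2}$, the family
$e^{-itA}u$ is microlocalised in the projection of $\Phi^tK_c$. The constant $C$
is independent of $c$ and $t$.

If $\supp c$ is close enough to $K$, this projection is disjoint from $K_c$ for
all $t\in\supp\hat f$. Otherwise, by compactness, $\Phi^{t+s}p$ and
$\Phi^{s'}p'$ would lie over the same point for some $p,p'\in K$ and
$|s|,|s'|\le\delta$. That point is outside $\cC$, so $\Phi^{t+s-s'}p=p'$, which
is a return to $T^*_yM$.

Hence $\limsup|\langle e^{-itA}u,u\rangle|\le C(\sup_{K_c}\ell)^{1/2}$. By upper
semicontinuity this bound tends to zero as $\supp c$ shrinks to $K$. Since
$\varepsilon$ is arbitrary, the proof is complete.~$\square$

\section{Analytic symbols}
\label{Analytic}

In this section $M$ and $A_1$ are real-analytic. Lower order terms are only
assumed to be smooth.

\begin{theorem}
\label{analytic}
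The symbol $A_1$ is tame, and the following statements are equivalent.
\begin{itemize}
\item[(i)] The periodic points of $\Phi^t$ have measure zero.
\item[(ii)] There is no $T>0$ such that $\Phi^T$ is the identity on a nonempty open set.
\item[(iii)] Formula (\ref{N two}) holds for every classical self-adjoint
operator with principal symbol $A_1$.
\end{itemize}
\end{theorem}

Once tameness is known, (i)$\Rightarrow$(iii) is Theorem~\ref{tame}. We prove
tameness, then (ii)$\Rightarrow$(i), then (iii)$\Rightarrow$(ii).

\subsection{Part 1 of the proof: tameness}

Put $D_l:=\sum_{|I|=l}\prod_{i<j,\ i,j\in I}(h^{(i)}-h^{(j)})^2$. This is a
polynomial in the entries of $A_1$. For any complex matrix the number of distinct
eigenvalues is the largest $l$ with $D_l\ne0$. Let $k$ be the largest $l$ for
which $D_l\not\equiv0$ on the connected manifold $T'M$, and put $D:=D_k$. Points
where $D\ne0$ are regular, and $\cC\subset\{D=0\}$.

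We work in analytic charts of $S^*M$. The zero set of $D$ is a countable union of
analytic submanifolds of dimension at most $2n-2$. Near a point of one of
dimension $2n-2$, choose coordinates $(s,w)$ in which it is given by $s=0$. Then
$D=s^r\tilde D$ with $\tilde D(0,\cdot)\not\equiv0$, and the zeros of
$\tilde D(0,\cdot)$ are null in this hypersurface. So it suffices to prove
regularity at points near which $D=s^r\tilde D$ with $\tilde D\ne0$.

Take a small complex polydisc about such a point. For $s\ne0$ the $k$ distinct
eigenvalues are bounded and locally holomorphic. After the substitution
$s=\zeta^N$, $N=k!$, they become single-valued and extend holomorphically:
$h_l=\sum_\nu c_{l\nu}(w)\zeta^\nu$. They are real whenever $w$ and $\zeta^N$ are
real. Hence, for real $w$, both $c_{l\nu}(w)$ and $c_{l\nu}(w)e^{i\pi\nu/N}$ are
real. So $c_{l\nu}=0$ unless $N$ divides $\nu$, and $h_l$ is holomorphic in $(s,w)$.

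The differences $h_l-h_{l'}$ can vanish only at $s=0$, so each is a power of $s$
times a nonvanishing function. Therefore
\[
\Pi_l=\prod_{l'\ne l}\frac{A_1-h_{l'}}{h_l-h_{l'}}
\]
has at worst a pole along $s=0$. At real points it is an orthogonal projection,
and so bounded. The polar part thus vanishes, and the point is regular.

\subsection{Part 2 of the proof: (ii) implies (i)}

A germ of a smooth manifold contained in a real-analytic set of the same
dimension is analytic \cite[Chapter VI, Proposition 3.11]{Malgrange}. Apply this
to $\{h_l=1\}\subset\Sigma$. By homogeneity, the branches $h_l$ are analytic at
every regular point. So $\tilde\Sigma$ and $\Phi^t$ are analytic.

The set $\{(t,p):\ t>0,\ \Phi^tp=p\}$ is an analytic subset of the domain of the
flow, hence a countable union of submanifolds. Suppose that its projection to
$\tilde\Sigma$ has positive measure. By Sard's theorem, the projection is a
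submersion at some point of one of these submanifolds. So there is a smooth
function $T(p)>0$ on a connected open set with $\Phi^{T(p)}p=p$.

The form $\alpha=\xi\,dx$ is invariant under $\Phi^t$ and equals $1$ on its
generator. Pulling $\alpha$ back by the identity map $p\mapsto\Phi^{T(p)}p$ gives
$\alpha=\alpha+dT$. Hence $T$ is constant, and (ii) fails.

\subsection{Part 3 of the proof: (iii) implies (ii)}

Assume (iii), and fix $A$. For a classical operator $Q$ of order zero put
\[
\nu^Q_\lambda:=\lambda^{1-n}\sum_k\langle Qv_k,v_k\rangle\,\delta_{\lambda_k-\lambda}.
\]
By (\ref{window}) for $\pm A$, the variation of this measure on $[s,s+1]$ is
$O((1+|s|/\lambda)^{n-1})$. We claim that $\nu^Q_\lambda$ is equidistributed. By
linearity we may take $Q$ self-adjoint. Fix $t\in\R$ and set
\[
F_\lambda(r):=\lambda^{1-n}\tr R_r^{\,n+1},\qquad
R_r:=(A+rQ-\lambda-t-i)^{-1},\qquad|r|\le1 .
\]
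By (iii), the eigenvalues of $A+rQ$, shifted by $\lambda$ and given the weight
$\lambda^{1-n}$, converge vaguely to $na\,ds$. Together with (\ref{window}) this
gives
\[
F_\lambda(r)\to na\int(s-t-i)^{-n-1}ds=0\quad\text{for every }r .
\]

We have $R_r=R_0(1-rQR_r)$ and $\|R_r\|\le1$. So, by H\"older's inequality for
Schatten norms and (\ref{window}),
\[
|F_\lambda''(r)|\le C\lambda^{1-n}\sum_k|\lambda_k-\lambda-t-i|^{-n-3}\le C' .
\]
Pointwise convergence to zero and a uniform bound on the second derivative imply
$F'_\lambda(0)\to0$. But
$F'_\lambda(0)=-(n+1)\int(s-t-i)^{-n-2}d\nu^Q_\lambda$. The claim follows from
(\ref{criterion}).

Now suppose that $\Phi^T$ is the identity on a nonempty open set $U$. Shrink $U$
so that $D\ne0$ on it and Lemma~\ref{adiabatic} applies. For $p\in U$ the
function $s\mapsto D(\Phi^sp)$ is analytic and not identically zero, so
$\ell(p)=0$. Take $W$ as in that lemma, with $w\not\equiv0$. Then
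$e^{-iTA}W-F_T$ is compact. The operator $F_T$ is pseudodifferential, because it
is associated with the identity. Put $Q:=WW^*$ and $Q':=F_TW^*$. Then
$Q-e^{iTA}Q'$ is compact, and hence
\[
\langle Qv_k,v_k\rangle=e^{iT\lambda_k}\langle Q'v_k,v_k\rangle+o(1)
\quad\text{as }\lambda_k\to+\infty .
\]

Let $\lambda\to+\infty$ through multiples of $2\pi/T$. Any joint limit point
$(c\,ds,\,c'ds)$ of $(\nu^Q_\lambda,\nu^{Q'}_\lambda)$ satisfies $c=e^{iTs}c'$
for almost all $s$, so $c=0$. Summing over consecutive intervals of length
$2\pi/T$, we get
\[
\sum_{0<\lambda_k<\lambda}\|W^*v_k\|^2=o(\lambda^n).
\]
On the other hand,
\[
\hbar^n\tr\bigl(\theta(P)^2WW^*\bigr)\to
(2\pi)^{-n}\int\theta(h)^2\tr(ww^*)\,dx\,d\xi>0 .
\]
This contradiction completes the proof of Theorem~\ref{analytic}.~$\square$

\section{An example}
\label{An example}

Fix $0<\kappa<1$. On the sphere $\mathbb S^2$, with polar coordinates
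$(r,\varphi)$, consider the metrics
\[
g_\pm:=(1\pm\kappa\sin^2r)^2dr^2+\sin^2r\,d\varphi^2 .
\]
They are analytic: each differs from the round metric by
$(\pm2\kappa+\kappa^2\sin^2r)(d\cos r)^2$. Let $h_\pm$ be the dual norms. Let $A$
have principal symbol $\operatorname{diag}(h_+,h_-)$ and arbitrary self-adjoint
lower order terms, which may couple the two components. Here $Z$ is empty, and
$\Phi^t$ consists of the two geodesic flows.

The momentum $c:=\xi_\varphi$ is conserved. For $0<|c|<1$ a geodesic of either
metric oscillates between the parallels $\sin r=|c|$. On these parallels
$\xi_r=0$, so $h_+=h_-$. Between consecutive turning points the longitude changes by
\[
\int\frac{c\,(1\pm\kappa\sin^2r)\,dr}{\sin^2r\,\sqrt{1-c^2/\sin^2r}}
=\pi\operatorname{sgn}c\pm\pi\kappa c .
\]
Such a geodesic is closed only if $\kappa c$ is rational. So the periodic points
of $\Phi^t$ have measure zero, and (\ref{N two}) holds by Theorem~\ref{tame}.

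Now follow $h_+$ from one turning point to the next, and $h_-$ on the way back.
The longitude changes by exactly $2\pi\operatorname{sgn}c$, so this broken
trajectory is closed. Every point of $\Sigma$ with $0<|c|<1$ lies on a trajectory
of this kind. Thus the set of periodic points in the sense of \cite{Ivrii16} or
\cite{KR} has full measure, and almost every trajectory meets a multiple
eigenvalue.

\section{Bibliographic review}
\label{Bibliographic review}

The scalar two-term theorem is due to Duistermaat and Guillemin \cite{DG}. The
book \cite{SV} treats it in detail, including the effect of periodic sets of
positive measure.

For systems with simple eigenvalues the second coefficient was found in
\cite{CDV}, which also recounts the earlier attempts. Avetisyan, Sj\"ostrand and
Vassiliev \cite{ASV} rederived it from the Weyl symbol of the resolvent, and
Capoferri and Vassiliev \cite{CV} refined the theory by means of
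pseudodifferential projections. These papers assume simple eigenvalues. Our
Section~\ref{Formula} follows the resolvent approach of \cite{ASV}, which in turn
goes back to an algorithm of Ivrii. What is added is the closed form (\ref{b}),
valid at crossings.

Ivrii \cite{Ivrii82,Ivrii98} proved the remainder estimate $O(\lambda^{n-1})$ and
the existence of mollified expansions for arbitrary multiplicities. The
conclusions of Sections~\ref{Resolvent} and~\ref{Reduction} are therefore
essentially known; we included proofs in the form we needed. They combine his
observation that the radial direction is microhyperbolic with Mourre's
differential inequality and the multiple commutator method \cite{Mourre,JMP}.

Ivrii also obtained two-term asymptotics, assuming either that few trajectories
meet points of variable multiplicity (see the account in
\cite[Section 10.1]{AFV}), or that the periodic points of generalised Hamiltonian
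trajectories have measure zero \cite[Section 2.1.4]{Ivrii16}. Our trajectories
are generalised trajectories in his sense, so the latter hypothesis implies that
of Theorem~\ref{general}. Section~\ref{An example} shows that the converse is
false. His pointwise theory likewise counts all generalised loops.

Rozenblyum \cite{Roz} studied smoothly diagonalisable symbols whose branches
cross with nonzero Poisson bracket. Kamotski and Ruzhansky \cite{KR} allowed
contact of finite order, and proved (\ref{N two}) when the closed broken
trajectories cover a null set. Their symbols have $Z=\emptyset$, so
Theorem~\ref{tame} contains their two-term theorem. The review \cite{AFV} records
the expectation that branching trajectories have to be considered when
multiplicities vary. Theorem~\ref{analytic} shows that, for the second term and
analytic symbols, they do not.

Several tools are borrowed. That conversion between smooth branches is a lower
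order effect is familiar from \cite{Roz,KR} and from adiabatic theory without a
gap \cite{AE}; Lemma~\ref{adiabatic} is a version of this principle. Exceptional
families are adapted from Fuglede \cite{Fuglede}. Microlocal defect measures, and
the orthogonality of sequences with mutually singular measures, come from the
work of G\'erard \cite{Gerard} and Tartar. Semiclassical measures were combined
with the theory of rough continuity equations in \cite{AFFGP,BDL}. The first part
of the proof of Theorem~\ref{analytic} is Rellich's argument with parameters;
stronger results on analytic families of matrices are in \cite{KP}. The example
is modelled on Zoll's metrics of revolution. To our knowledge, the use of mutual
singularity and superposition to control a Weyl remainder is new, as are
Theorems~\ref{general}, \ref{tame}, \ref{pointwise} and~\ref{analytic} in the
generality stated.

\end{document}
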